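\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp number of sheets]
{Multi-valued graphs in embedded minimal disks; The sharp number of sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

An embedded minimal disk in a ball in $\RR^3$ whose curvature is large near the center is a double spiral staircase. Colding and Minicozzi's proof of this begins with an extension theorem: a small multi-valued graph in the disk continues outward to a definite fraction of the radius of the ball. We determine here how many sheets the extension must have, at every radius and with the sharp constant.

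Let $(\rho,\theta)$ be polar coordinates on the universal cover of the punctured plane. A \emph{multi-valued graph} is the graph of a function $u$ over a domain in this cover. It is \emph{$N$-valued over $D_{r'}\setminus D_r$} if the domain is $\{r\le\rho\le r',\ |\theta|\le\pi N\}$, where $N$ need not be an integer. Its \emph{middle sheet} is the part with $0\le\theta\le2\pi$, and its \emph{separation} is $w(\rho,\theta)=u(\rho,\theta+2\pi)-u(\rho,\theta)$. All multi-valued graphs are embedded, so $w\neq0$. Throughout, $\Sigma\subset B_R$ is a compact embedded minimal disk with $\partial\Sigma\subset\partial B_R$.

The extension theorem is the following.

\begin{Thm}\label{t:cm} \cite{CM1}.
For each $\tau>0$ there are $N,\Omega,\epsilon>0$ with the following property. Let $\Omega r_0<r'<R/\Omega$. If $\Sigma$ contains an $N$-valued graph over $D_{r'}\setminus D_{r_0}$ that has gradient $\le\epsilon$ and lies in $\{|x_3|\le\epsilon\rho\}$, then its middle sheet lies in a $2$-valued graph in $\Sigma$ over $D_{R/\Omega}\setminus D_{r_0}$ with gradient $\le\tau$.
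\end{Thm}

Thus many very flat sheets go in and two come out. In our main theorem anything more than one sheet goes in, the gradient need not be small, and the optimal number of sheets comes out. Set
\begin{align}
\cN(\rho)&=\frac1{\pi^2}\Big(\log^2\frac R{r_0}-\log^2\frac R\rho\Big),\label{e:N}\\
\cS&=\{(\rho,\theta)\,|\,\Omega r_0\le\rho\le R/\Omega,\ |\theta|\le(1-\epsilon)\,\pi\,\cN(\rho)\}.\label{e:S}
\end{align}
A graph over $\cS$ has $(1-\epsilon)\cN(\rho)$ sheets over $D_{R/\Omega}\setminus D_\rho$, for all $\rho$ at once.

\begin{Thm}\label{t:main}
Given $0<\epsilon<1/2$, there is $\Omega$ such that the following holds whenever $\Omega^3r_0<R$. Suppose that $\Sigma$ contains an $N$-valued graph $\Sigma_g\subset\{|x_3|\le\rho\}$ over $D_{\Omega r_0}\setminus D_{r_0}$, with $N>1$ and gradient $\le\tau\le1/2$. Then:
\begin{enumerate}
\item $\Sigma_g$ extends in $\Sigma$ to an $N$-valued graph $\Sigma_d$ over $D_{R/\Omega}\setminus D_{r_0}$ with gradient $\le\tau+\epsilon$.
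\item After a rotation of $\RR^3$, $\Sigma$ contains a multi-valued graph over $\cS$ with gradient $\le\epsilon$, and this graph overlaps $\Sigma_d$.
\end{enumerate}
\end{Thm}

Large curvature can replace the initial graph. The next result sharpens theorem 0.2 of \cite{CM2}, which gives any fixed number of sheets.

\begin{Thm}\label{t:curv}
Given $0<\epsilon<1/2$, there is $\Omega$ such that if $\Omega^2r_0<R$ and $\sup_{B_{r_0}\cap\Sigma}|A|\ge1/r_0$, then after a rotation $\Sigma$ contains two disjoint multi-valued graphs over $\cS$ with gradient $\le\epsilon$.
\end{Thm}

The function $\cN$ cannot be improved by a constant factor at any radius:

\begin{Thm}\label{t:ex}
Given $\epsilon>0$, there are $M$ and $\Omega$ such that for $\Omega r_0<R$ there is a disk $\Sigma\ni0$ with $|A|(0)\ge1/r_0$ and the following properties, where $L=\log(R/r_0)$.
\begin{enumerate}
\item $\Area(\Sigma)\le(2/\pi+\epsilon)L^2R^2$ and $\int_\Sigma|A|^2\le(8/\pi+\epsilon)L^2$.
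\item Let $\Omega r_0\le\rho\le R/M$. After any rotation, every $N$-valued graph in $\Sigma$ over $D_{M\rho}\setminus D_\rho$ with gradient $\le1/M$ has $N\le(1+\epsilon)\cN(\rho)$.
\end{enumerate}
As $R/r_0\to\infty$, $\Sigma/r_0$ converges to a helicoid of pitch $1/20$, so these disks also satisfy the hypothesis of Theorem \ref{t:main}.
\end{Thm}

The closest earlier result is corollary 6.3 of \cite{CM4} (see also \cite{CM8}). There the one-sided curvature estimate and the Harnack inequality are used to add sheets as $\rho$ grows, at a rate of order $\log^2(\rho/r_0)$ with an unspecified constant. The order of $\cN$ at the outer radius is therefore due to Colding and Minicozzi. The constant $1/\pi^2$, the matching examples, and the behavior near the inner radius are new. For instance, $\cN(\Omega r_0)$ is of order $\log(R/r_0)$, while $\log^2(\rho/r_0)$ is bounded there.

Schoen and Simon \cite{SS} showed that an area bound gives a curvature bound for embedded minimal disks; for total curvature, see \cite{CM2}. We obtain the sharp dependence.

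\begin{Cor}\label{c:area}
Given $\epsilon>0$, there is $C$ such that if $0\in\Sigma$ and $E$ is either $R^{-2}\Area(\Sigma)$ or $\frac14\int_\Sigma|A|^2$, then
\[
R\,|A|(0)\le C\exp\big((1+\epsilon)\sqrt{\pi E/2}\,\big).
\]
By Theorem \ref{t:ex}, the constant $\pi/2$ is optimal in both cases.
\end{Cor}

The proof also gives the shape of the sheets. Call $y\in\Sigma\cap B_{R/2}$ a \emph{blow up point of scale $a$} if $|A|(y)=\sqrt2/a$ and $|A|\le2|A|(y)$ on the intrinsic ball $\cB_a(y)$.

\begin{Thm}\label{t:shape}
There is $C$, and given $\epsilon>0$ there is $\Omega$, such that the following holds. Let $0$ be a blow up point with $R|A|(0)\ge\Omega^2$. Then for some $a$ with $1/2\le a|A|(0)\le2$, and after a rotation, $\Sigma$ contains a $2$-valued graph over $D_{R/C}\setminus D_{Ca}$ satisfying (1) and (2) below, and (3) holds. Here $\ell=\log(R/a)$.
\begin{enumerate}
\item $|\nabla u-v|\le C(a/\rho+\rho/R)$ for a constant vector $v$, and $|A|\le C(a/\rho^2+1/R)$.
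\item If $\Omega a\le\rho\le R\,(a/R)^\epsilon$ and $\xi=\frac{\pi}{2\ell}\log\frac\rho a$, then
\[
(1-\epsilon)\cos\xi\le\frac{|w|}{2\pi a}\le\frac{1+\epsilon}{\cos\xi}.
\]
\item $\cB_{a\ell/\Omega}(0)$ is $(1+\epsilon)$-bi-Lipschitz to a domain in the helicoid of pitch $a$.
\end{enumerate}
\end{Thm}

For $\rho\le\sqrt{aR}$, part (1) gives the helicoid's rate $|A|^2\le Ca^2\rho^{-4}$, in place of the rate $\rho^{-2-5/6}$ of \cite{CM4}. On the same range, part (2) removes the factors $\log(\rho/a)$ from the bounds for the separation in \cite{CM4}. Bernstein and Breiner proved (3) on any fixed multiple of the scale $a$ in \cite{BB1}, and showed in \cite{BB2} that it fails on the scales $R^{1-\gamma}a^\gamma$ with $\gamma<1/2$. In our examples the pitch doubles within a distance of order $a\ell$.

The idea of the proof is as follows. Near a point of the axis where the pitch is $a$, the disk is conformally a strip of width about $2\ell$, with the axis in the middle. The separation is positive and asymptotically harmonic, but it is only defined away from the axis. The main step is to continue it across the axis, as the real part of a holomorphic function built from the Gauss map. The Harnack inequality for the whole strip then says that $\ell^2$ decreases at rate at most $\pi$ per unit of angle. Integrating gives \eqref{e:N}.

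We use Theorem \ref{t:cm}, the lamination theorem \cite{CM3}, and the uniqueness of the helicoid \cite{MR} as black boxes. Laurent expansions of multi-valued graphs appear in \cite{CM7} and \cite{BB1}, and the logarithm of the Gauss map is used as a coordinate on complete disks in \cite{MR} and \cite{BB1}. The examples follow the method of \cite{CM5}, with different data, and have the symmetry used in \cite{HW}. We work only in flat $\RR^3$ and do not identify the lower order terms in the number of sheets.

The paper has four parts. Part \ref{p:1} attaches two sheets to each blow up point and finds their asymptotics. Part \ref{p:2} proves the sharp estimate for the pitch. Part \ref{p:3} deduces Theorems \ref{t:main}, \ref{t:curv}, \ref{t:shape} and Corollary \ref{c:area}. Part \ref{p:4} constructs the examples.

We write $B_r(y)$ and $\cB_r(y)$ for extrinsic and intrinsic balls, $D_r$ for the horizontal disk about $0$, $A$ for the second fundamental form, and $W=x_1+ix_2$ for the horizontal projection. Spheres are taken to meet surfaces transversely, after a small change of radius if necessary. In Parts \ref{p:1}--\ref{p:3} we rescale so that $R=1$.

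\numberwithin{section}{part}
\renewcommand{\thepart}{\Roman{part}}

\part{The sheets at a blow up point}\label{p:1}

In this part we show that each half of the disk near a blow up point extends to a graph which is, over many scales, the sum of a plane, a helicoid and a catenoid. The precise statement is Proposition \ref{p:asym}.

\section{Blow up points}

The helicoid of pitch $p$ is, up to an isometry, $(p\sinh s\cos t,\,p\sinh s\sin t,\,pt)$. It has $|A|=\sqrt2/(p\cosh^2s)$, so the points of its axis are blow up points of scale $p$.

\begin{Lem}\label{l:pick}
\begin{enumerate}
\item If $z\in B_{1/4}\cap\Sigma$ and $|A|(z)\ge\sqrt2/d$ with $d\le1/20$, then $\cB_{2d}(z)$ contains a blow up point of scale at most $d$.
\item Suppose that $z$ lies on a curve in $\Sigma$ of length $\le d$ whose endpoints are distinct and lie on one vertical line. If the normal at $z$ is within $\pi/4$ of vertical and $\cB_{3d}(z)$ avoids the boundary, then $|A|\ge1/(100d)$ somewhere in $\cB_{3d}(z)$.
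\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $z$ is not a blow up point, move a distance less than $\sqrt2/|A|(z)$ to a point where $|A|$ is more than twice as large, and repeat. The steps decrease geometrically, and the process stops because $\Sigma$ is compact.

(2) Otherwise the shortest geodesic between the endpoints has almost constant tangent, almost orthogonal to the normal at $z$. Its chord then cannot be vertical.
\end{proof}

The next theorem is a known combination of \cite{CM3}, \cite{CM6} and \cite{MR}; compare theorem 1.1 of \cite{BB1} and proposition 2 of \cite{Me}.

\begin{Thm}\label{t:hel}
Let $y_j\in\Sigma_j$ be blow up points of scales $a_j\to0$. A subsequence of $(\Sigma_j-y_j)/a_j$ converges smoothly, on every intrinsic ball about $0$, to a helicoid. Its pitch is in $[1/2,1]$ and its axis passes within $1/2$ of $0$.
\end{Thm}

\begin{proof}
By the convex hull property, the component of $B_{1/4}(y_j)\cap\Sigma_j$ through $y_j$ is a disk. Suppose that the curvatures of these disks, after rescaling, were unbounded on a compact set. By theorem 0.1 of \cite{CM3}, a subsequence would converge off a Lipschitz curve to a foliation by parallel planes. This is impossible, since the intrinsic unit balls about $0$ have a nonflat limit.

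Hence a subsequence converges to a minimal lamination. The leaf through $0$ is complete, embedded and nonflat, so it is a multiplicity one limit and is simply connected. It is proper by \cite{CM6} and is a helicoid by \cite{MR}. The last sentence follows from the formula for $|A|$.
\end{proof}

We can therefore fix, for each blow up point $y$ of small scale $a$, a helicoid $\cH_y$ that approximates $\Sigma$ on $\cB_{Ka}(y)$, where $K\to\infty$ and the rescaled error tends to $0$ as $a\to0$. We call $y$ \emph{upright} if the axis of $\cH_y$ is within the angle $\eta_0$ of vertical, with $\eta_0$ as in the next lemma.

\begin{Lem}\label{l:sheets}
Given $\epsilon_0>0$, there are $\eta_0,\delta_0,r_1,\Lambda>0$ such that the following holds for upright $y$ of scale $a\le\delta_0$. Use polar coordinates centered at $W(y)$. Choose a half of $\cH_y$, and let $\theta_0$ be the direction in which the ruling at $y$ enters it. The corresponding part of $\Sigma$ extends to a multi-valued graph satisfying
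\begin{equation}\label{e:flat}
|\nabla u|+\rho|\Hess u|+\rho|\nabla w|/|w|\le\epsilon_0
\end{equation}
on $\{\Lambda a\le\rho\le r_1,\ |\theta-\theta_0|\le40\pi\}$. At $\rho=\Lambda a$ we have $|u-x_3(y)|\le\Lambda a$ and $a\le|w|\le10a$.
\end{Lem}

\begin{proof}
Proposition II.2.12 of \cite{CM1}, in the form recalled in part I of \cite{CM3}, gives $N_0$ with the following property. If an embedded multi-valued minimal graph has gradient $\le1$ within distance $N_0$ of a point in the coordinates $(\log\rho,\theta)$, then the last two terms in \eqref{e:flat} add up to at most $\epsilon_0/2$ at that point.

Take $N,\Omega,\epsilon$ from Theorem \ref{t:cm} with $\tau=\epsilon_0/2$. Let $\eta_0$ be small, $\Lambda_0$ large, and then $a$ small. Near the given half of $\cH_y$, $\Sigma$ contains a graph over $D_{2\Omega\Lambda_0a}\setminus D_{\Lambda_0a}$ with as many sheets as we wish. It satisfies the gradient and cone conditions of Theorem \ref{t:cm}, with $y$ as origin.

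Apply that theorem in the component of $B_{1/4}(y)\cap\Sigma$ through $y$ to each of the $N_0+50$ central sheets. Consecutive extensions agree along their common ray, since lifts under a local diffeomorphism are unique. Now take $\Lambda=2e^{N_0}\Lambda_0$ and $r_1=e^{-N_0}/(8\Omega)$. The bounds at $\rho=\Lambda a$ come from $\cH_y$.
\end{proof}

We call these two graphs the \emph{sheets of $y$}, and $\theta_0$ their \emph{central angle}. After a reflection in a vertical plane we may assume that $w>0$ on both. None of our conclusions is affected by this.

\section{The asymptotics of a sheet}

Orient $\Sigma$. Since it is a disk, there are holomorphic functions $P,Q,Z$ on it with $W=Q+\bar P$ and $x_3=\Im Z$. Conformality says that $4\,dP\,dQ=dZ^2$, so
\begin{equation}\label{e:W}
dQ=\tfrac12\,g\,dZ,\qquad dP=\tfrac12\,g^{-1}dZ,
\end{equation}
where $g$ is a stereographic projection of the Gauss map. The tangent plane is vertical exactly where $|g|=1$. Define the \emph{complex pitch} by
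\[
\alpha=dZ/d\log g .
\]
Where $\zeta=s+it=\log g$ is a local coordinate, the metric and the curvature are
\begin{equation}\label{e:metric}
|\alpha|^2\cosh^2s\,|d\zeta|^2,\qquad |A|=\frac{\sqrt2}{|\alpha|\cosh^2s}.
\end{equation}
On the helicoid above, $Z=p\zeta$ and $\alpha\equiv p$.

The sheet of $y$ on which $|g|>1$ is the \emph{positive} sheet, and the other is the \emph{negative} sheet. Reversing the orientation interchanges them and conjugates $\alpha$. It is therefore enough to study the positive sheet. Take $y=0$ and $\theta_0=0$, and set $F=1/g$. Then $dZ=2F\,dQ$ and $dP=F^2dQ$. Moreover $F$ is a smooth invertible function of $\nabla u$, and $|F|\le|\nabla u|$. In this section the constants implied by $O(\cdot)$ are independent of $\epsilon_0$, while $C$ may depend on $\epsilon_0$.

Normalize $P$ to vanish over $(\Lambda a,0)$. Integrating along a ray and a circle gives $|P|=O(\epsilon_0^2)\rho$. Hence $\log Q$ is $O(\epsilon_0^2)$-close to $\log W$ in $C^1$, and $Q$ maps part of the sheet conformally onto
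\[
\{2\Lambda a\le|Q|\le r_1/2,\ |\arg Q|\le38\pi\}.
\]
For a function $h$ there, put $\Delta h(Q)=h(e^{2\pi i}Q)-h(Q)$. Set
\[
m=\frac{\Delta Z}{2\pi i},\qquad \mu(r)=\max_{|Q|=r}r|m'|=\max_{|Q|=r}\frac{r|\Delta F|}{\pi},
\]
the maximum being over the range of angles under consideration.

Since $\Delta W=\overline{\Delta P}$, the point $e^{2\pi i}Q$ is at horizontal distance $|\Delta P|$ from the point of the next sheet directly above $Q$. Therefore, with suprema taken near these points,
\begin{equation}\label{e:jumps}
\begin{aligned}
|\Delta F|&\le O(1)\big(|\nabla w|+|\Delta P|\sup|\Hess u|\big),\\
|2\pi\Re m-w|&\le|\Delta P|\sup|\nabla u|,\\
|(\Delta P)'|=|\Delta(F^2)|&\le O(1)\,|\Delta F|\sup|\nabla u| .
\end{aligned}
\end{equation}

\begin{Pro}\label{p:asym}
If $\epsilon_0$ is small enough, then the following hold.
\begin{enumerate}
\item There is $v\in\RR^2$ such that for $|\theta|\le30\pi$
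\[
|\nabla u-v|+\rho|\Hess u|\le C\omega(\rho),\qquad\text{where }\omega(\rho)=(a/\rho)^{19/20}+\rho .
\]
\item There are $\Lambda_1,\delta_1>0$ such that, if $a\le\sigma\le\delta_1$ and $|v|\le\sigma^{1/3}$, then for $\Lambda_1a\le\rho\le a\sigma^{-1/4}$ and $|\theta|\le20\pi$
\[
\Big|\arg\frac Qg\Big|,\ |\arg\alpha|\le\frac{2\pi}3,\qquad
\Big|\frac{d\log g}{d\log Q}-1\Big|\le\frac1{10},\qquad
\Big|\frac{d\alpha}{d\log g}\Big|\le\frac{|\alpha|}2 .
\]
\end{enumerate}
\end{Pro}

\begin{proof}
(1) Integrating \eqref{e:flat} shows that $w$ changes by at most a factor $(1+O(\epsilon_0))K^{\epsilon_0}$ between points whose radii have ratio $K\geq1$. In particular,
\[
C^{-1}a(a/\rho)^{\epsilon_0}\le w\le Ca(\rho/a)^{\epsilon_0}.
\]
By \eqref{e:flat} and \eqref{e:jumps}, $|(\Delta P)'|\le O(\epsilon_0^2)(w+|\Delta P|)/\rho$. Also $|\Delta P|+|m|\le Ca$ on the inner circle. Gronwall's inequality along rays, followed by \eqref{e:jumps}, gives
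\begin{equation}\label{e:crude}
|\Delta P|+\mu+|m|\le Ca(\rho/a)^{1/20}.
\end{equation}

Apply Lemma \ref{l:cauchy} with $r_2=2\Lambda a$ and $r_3=r_1/2$. The integral over the outer circle differs by at most $C\rho$ from the average of $Z'$ over that circle. By \eqref{e:crude}, this average changes by at most $Ca^{19/20}$ when the slit is moved. All other terms are at most $C(a/\rho)^{19/20}$. So $F$ is within $C\omega$ of a constant. The Cauchy estimate for $F'$ gives the bound on the Hessian. Near the inner and outer circles, (1) follows from \eqref{e:flat}.

(2) Now take $r_3=a\sigma^{-1/3}$. For $\rho\le2r_3$, part (1) and the bound on $v$ give
\[
|\nabla u|+\rho|\Hess u|\le C(a/\rho)^{19/20}.
\]
By \eqref{e:jumps} and \eqref{e:crude}, $|(\Delta P)'|\le C(a/\rho)^{19/10}$, so $|\Delta P|\le Ca$. Using \eqref{e:jumps} again,
\[
\mu\le O(\epsilon_0)w+Ca(a/\rho)^{19/20},\qquad|2\pi\Re m-w|\le Ca(a/\rho)^{19/20}.
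\]
Lemma \ref{l:cauchy}, with the outer integral bounded by the size of $F$ there, now gives
\[
|Z'-m/Q|\le O(\epsilon_0)\,w/\rho+C(a/\rho)^{39/20}+C\sigma^{19/60}.
\]
Suppose that $\Lambda_1a/4\le\rho\le4a\sigma^{-1/4}$. Since $w/\rho\ge C^{-1}(a/\rho)^{21/20}$ and $21/80<19/60$, all the terms involving $C$ can be absorbed when $\Lambda_1$ is large and $\delta_1$ is small. Thus $f=QZ'=2Q/g$ satisfies
\begin{equation}\label{e:fine}
2\pi\Re m=(1+O(\epsilon_0))w>0,\qquad\mu=O(\epsilon_0)|m|,\qquad f=(1+O(\epsilon_0))m .
\end{equation}
The Cauchy estimate gives $Qf'=O(\epsilon_0)f$. Hence
\[
\frac{d\log g}{d\log Q}=1-\frac{Qf'}f=1+O(\epsilon_0),\qquad\alpha=(1+O(\epsilon_0))m .
\]
A second Cauchy estimate gives $d\alpha/d\log g=O(\epsilon_0)\alpha$, and (2) follows.
\end{proof}

We now fix $\epsilon_0$, so all the constants above become absolute. Let $v^\pm$ be the vectors given by (1) for the two sheets, and call $\beta(y)=\max|v^\pm|$ the \emph{tilt} of $y$. Take $\rho=Ka$ in (1), with $K\to\infty$ slowly. This shows that, as $a\to0$, the planes of slope $v^\pm$ become orthogonal to the axis of $\cH_y$.

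\begin{Lem}\label{l:tilt}
Let $y,y'$ be upright, of scales $a,a'$, with $|y-y'|+a+a'\le d$ and $d$ small. If $v$ and $v'$ belong to any sheets of $y$ and $y'$, then $|v-v'|\le Cd^{9/20}$.
\end{Lem}

\begin{proof}
Restrict the two sheets to one turn of the circle of radius $\sqrt d$ about $W(y)$. Integrating Proposition \ref{p:asym}(1) shows that on this turn
\[
|u-u'-(v-v')\cdot(W-W(y))|\le C\sqrt d\,d^{9/20}.
\]
If $u-u'$ has no zero, then it has one sign, and the claim follows. If it has a zero, then the two tangent planes agree there because $\Sigma$ is embedded. The claim then follows from Proposition \ref{p:asym}(1).
\end{proof}

Any blow up point of small scale can be made upright with $\beta(y)\le Ca^{9/20}$. To do this, first make the axis of $\cH_y$ vertical, and then make the plane of slope $v^+$ horizontal. The second rotation is small, so the new sheets overlap the old ones at radius $\sqrt a$. The bound follows from Proposition \ref{p:asym}(1) in both systems of coordinates and from Lemma \ref{l:tilt}.

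\part{The pitch along the axis}\label{p:2}

The goal of this part is the following estimate. The axis $\gamma(t)$ and its scale $a(t)$, and the constant $\delta_2$, are constructed in Lemma \ref{l:axis}.

\begin{Thm}\label{t:pitch}
Let $y=\gamma(0)$ be upright of scale $a$, with $|g(y)|=1$, $|y|\le\delta_2/2$ and $\beta(y)\le a^{2/5}$. Then, uniformly as $a\to0$,
\[
\frac{|a'(0)|}{a}\le\frac{\pi/2+o(1)}{\log(1/a)} .
\]
\end{Thm}

\section{The Gauss map as a coordinate}

\begin{Lem}\label{l:axis}
There is $\delta_2>0$ such that the following holds. Let $y$ be upright of scale $a$, with $|g(y)|=1$ and $|y|+a+\beta(y)\le\delta_2$. Rotate about the $x_3$-axis so that $g(y)=1$. Then there is a curve $\gamma\subset\Sigma$ with $\gamma(0)=y$ and $g(\gamma(t))=e^{it}$, of length $\delta_2$ on each side of $y$. Each $\gamma(t)$ is an upright blow up point of scale $a(t)=|\gamma'(t)|=|\alpha(\gamma(t))|$.

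Let $d(t)$ be $a(0)$ plus the length of $\gamma$ between $0$ and $t$. Then
\begin{gather}
a(t)\le d(t),\qquad\beta(\gamma(t))\le\beta(y)+Cd(t)^{9/20},\label{e:ax1}\\
|a'/a|+|\arg\alpha(\gamma)|+|\gamma'/a-(0,0,1)|\to0\quad\text{as }\beta(y)+d(t)\to0.\label{e:ax2}
\end{gather}
\end{Lem}

\begin{proof}
Let $x$ be an upright blow up point of small scale and tilt, with $|g(x)|=1$. Then $\cH_x$ is nearly vertical and $x$ is near its axis. After rescaling, $g$ and $\alpha$ near $x$ are close to those of a vertical helicoid. So $\gamma$ continues past $x$, for a unit of $t$, through upright blow up points, and the left side of \eqref{e:ax2} is small there. The formula for $a(t)$ is \eqref{e:metric}.

In particular $|a'|\le|\gamma'|$, which gives $a(t)\le d(t)$. Lemma \ref{l:tilt} gives the rest of \eqref{e:ax1}. Thus the scale and the tilt stay small until the length reaches $\delta_2$. This happens at a finite $t$, since $|A|$ is bounded on $\Sigma$.
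\end{proof}

Given any blow up point of small scale near $0$, rotate as at the end of Part \ref{p:1} and move to a nearby point of the axis where $|g|=1$. The new point $\gamma(0)$ is within one scale of the old one, and its scale is at most twice as large. It has $\beta(\gamma(0))\le a(0)^{3/7}$. We then say that $\gamma$ is in \emph{normal position}.

The central angles of the two sheets of $\gamma(t)$ are $t$ and $t+\pi$, up to a small error. If $|t-t'|\le1$, then the sheets of $\gamma(t)$ and $\gamma(t')$ agree near the helicoid. By uniqueness of lifts they agree on their common sector. This gives the following.

\begin{Lem}\label{l:patch}
Let $c\in\RR^2$, and let $\varrho$ be continuous on an interval $I$, with $|W(\gamma(t))-c|+a(t)\le\varrho(t)/(4\Lambda)$. In polar coordinates centered at $c$, the positive sheets of the points $\gamma(t)$ fit together to form a multi-valued graph over $\{\theta\in I,\ \varrho(\theta)\le\rho\le r_1/2\}$. So do the negative sheets. On both,
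\[
|\nabla u|\le\beta(\gamma(\theta))+C\big((a(\theta)/\rho)^{19/20}+\rho\big).
\]
\end{Lem}

\begin{proof}
Define the ray of angle $\theta$ by using the sheet of $\gamma(\theta)$. Changing the center changes angles by less than $1$ and radii by a factor less than $2$. So this definition makes sense and is locally consistent. The bound is Proposition \ref{p:asym}(1).
\end{proof}

The next lemma inverts the Gauss map on a wide strip containing the axis.

\begin{Lem}\label{l:strip}
There is $\delta_3>0$ such that the following holds. Suppose that $a(t)\le\sigma\le\delta_3$ and $\beta(\gamma(t))\le\sigma^{1/3}$ on an interval $I$. Then there is an injective holomorphic map
\[
X:\{\zeta=s+it\,|\,t\in I,\ |s|\le\tfrac15\log(1/\sigma)\}\to\Sigma
\]
with $X(it)=\gamma(t)$ and $g(X(\zeta))=e^\zeta$. As a function of $\zeta$, $\alpha$ is holomorphic and nonzero, with $|\arg\alpha|\le2\pi/3$ and $|\alpha'|\le|\alpha|/2$. For $|s|$ larger than a constant, $X(\zeta)$ lies on a sheet of $\gamma(t)$, within $\pi$ of its central angle.
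\end{Lem}

\begin{proof}
Fix $t$ and lift the path $s\mapsto e^{s+it}$ through $g$, starting at $\gamma(t)$. Choose $s_0$ with $\sinh s_0\ge4\Lambda_1$. For $|s|\le s_0$, the lift and the bounds on $\alpha$ are given by Theorem \ref{t:hel} when $\delta_3$ is small.

For $s\ge s_0$ the lift is on the positive sheet, and we use Proposition \ref{p:asym}(2). Along the lift, $\arg g$ is constant and $|\arg(Q/g)|\le2\pi/3$. So the lift stays within $\pi$ of the central angle. Moreover, $\log|Q|$ increases at a rate between $8/9$ and $10/9$. Hence the lift stays in the region $\rho\le a(t)\sigma^{-1/4}$ until
\[
s\ge\tfrac9{40}\log(1/\sigma)-C\ge\tfrac15\log(1/\sigma).
\]
The case $s\le-s_0$ is symmetric.

Since $g$ is a local biholomorphism along each lift, the lifts form a holomorphic map. If $X(\zeta)=X(\zeta')$, then $s=s'$ and $t-t'\in2\pi\mathbf Z$. Uniqueness of lifts gives $\gamma(t)=\gamma(t')$, and \eqref{e:ax2} then gives $t=t'$.
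\end{proof}

\section{Proof of Theorem \ref{t:pitch}}

We rescale the strip by $\ell=\log(1/a)$ and pass to a limit. In that limit, the complex pitch and the separation describe overlapping parts of one positive harmonic function.

\begin{Pro}\label{p:limit}
Take a sequence of disks and points $y$ as in Theorem \ref{t:pitch}, with $a\to0$. After passing to a subsequence, there is a positive harmonic function $\psi$ on $\{|\Re z|<1\}$, even in $\Re z$ and with $\psi(0)=1$, such that:
\begin{enumerate}
\item $\alpha(\ell z)/a$ converges locally uniformly on $\{|\Re z|<1/6\}$ to a nowhere vanishing function $\phi$ that is positive on the imaginary axis and has $\Re\phi=\psi$.
\item Patch the positive sheets with center $W(y)$, and write $\log(\rho/a)+i\theta=\ell z$. Then $w/(2\pi a)\to\psi$ smoothly on compact subsets of $\{0<\Re z<1\}$.
\end{enumerate}
\end{Pro}

\begin{proof}
Fix $K$ and set $\sigma=a^{9/10}$. As long as $|t|\le K\ell$ and $d(t)\le\sigma$, \eqref{e:ax2} gives $a(t)=a^{1+o(1)}$, and hence $d(t)\le a^{1-o(1)}$. By continuity these bounds hold for all $|t|\le K\ell$. By \eqref{e:ax1} the tilt is at most $\sigma^{1/3}$ there.

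Lemma \ref{l:strip} now shows that $\alpha(\ell z)/a$ is holomorphic for $|\Re z|\le1/6$ and $|\Im z|\le K$. It takes values in a fixed sector and has modulus $1$ at $z=0$. Montel's theorem and a diagonal argument in $K$ give a limit $\phi$, which has no zeros by Hurwitz's theorem. By \eqref{e:ax2}, $\phi$ is positive on the imaginary axis. So $\phi(0)=1$ and $\Re\phi$ is even in $\Re z$.

Next we compute the separation. Let $\zeta=s+it=\ell z$, with $z$ in a compact subset of $\{0\le\Re z<1/6\}$. There $|\alpha|$ is comparable to $a$ and $\alpha'=O(a/\ell)$. By \eqref{e:W},
\[
2\,\partial_sW=\alpha e^\zeta+\overline{\alpha e^{-\zeta}} .
\]
Integrate by parts from the axis, and use that $|\gamma(t)-y|=O(a|t|)$. This gives
\begin{equation}\label{e:Wasym}
W(X(\zeta))-W(y)=\tfrac12\,\alpha(\zeta)\,e^\zeta\,\big(1+O(\ell^{-1}+(1+|t|)e^{-s})\big).
\end{equation}
Suppose that $(1+|t|)e^{-s}\to0$. Then $X(\zeta)$ has polar coordinates
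\[
\log\rho+i\theta=\zeta+\log(\alpha(\zeta)/2)+o(1).
\]
By a degree argument, the point above it on the next sheet is $X(\zeta')$ with $\zeta'=\zeta+2\pi i+o(1)$. Therefore
\begin{equation}\label{e:walpha}
w=\Im\int_\zeta^{\zeta'}\alpha\,d\zeta=2\pi\Re\alpha(\zeta)+o(a).
\end{equation}

Finally, fix $\eta>0$. Lemma \ref{l:patch} gives a graph over $\{a^{1-\eta}\le\rho\le a^\eta,\ |\theta|\le K\ell\}$. Its gradient is at most $a^c$, for some $c=c(\eta)>0$, and by interior estimates so are the scale-invariant higher derivatives, up to constants. Subtracting the minimal surface equations on consecutive sheets gives $\operatorname{div}(\mathbf a\nabla w)=0$. Here $\mathbf a$ is the average of the derivative of $p\mapsto p/\sqrt{1+|p|^2}$ over the segment between the two gradients.

The form of this equation is conformally invariant. Since $\ell^ka^c\to0$ for every $k$, the coefficients converge smoothly to the identity in the coordinate $z$. Also $w>0$, and $w/a$ is bounded at some points by \eqref{e:walpha}. The Harnack inequality and Schauder estimates give a subsequence along which $w/(2\pi a)$ converges to a nonnegative harmonic function on $\{0<\Re z<1\}$.

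By \eqref{e:walpha}, this limit equals $\Re\phi$ for $0<\Re z<1/6$. Since $\Re\phi$ is even, the limit extends by reflection to the whole strip. The extension $\psi$ is positive because it is nonnegative and $\psi(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pitch}]
Suppose that the estimate fails along a sequence, and apply Proposition \ref{p:limit}. Since $a(t)=|\alpha(it)|$, the quantity $\ell\,a'(0)/a$ converges to the derivative of $\psi$ at $0$ in the imaginary direction. The map $z\mapsto e^{i\pi z/2}$ takes the strip onto the right half-plane. A positive harmonic function $h$ on the half-plane has $|\nabla h(1)|\le h(1)$. Hence $|\nabla\psi(0)|\le\pi/2$, which is a contradiction.
\end{proof}

\part{Extending the sheets}\label{p:3}

In this part we integrate Theorem \ref{t:pitch} to count the sheets. We then locate a given multi-valued graph among them.

\section{Counting the sheets}

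Besides bounding the pitch, we must show that the axis drifts sideways by no more than this bound. That is what allows a single center to be used for all the sheets.

\begin{Pro}\label{p:count}
Given $\kappa>\pi$, every sufficiently small $\delta>0$ has the following property. Let $\gamma$ be in normal position, with $|\gamma(0)|+a(0)<\sigma_0\le\delta$. Define $\sigma(t)<1$ by
\[
\log^2\sigma(t)=\log^2\sigma_0-\kappa|t|,
\]
and define $T$ by $\sigma(T)=\delta$. Then for $|t|\le T$,
\[
a(t)<\sigma(t),\qquad\beta(\gamma(t))\le\sigma(t)^{2/5},\qquad|W(\gamma(t))|\le C\sigma(t).
\]
\end{Pro}

\begin{proof}
Consider $t\ge0$; the other case is the same. Write $\ell(t)=\log(1/\sigma(t))$, so that $\sigma'/\sigma=\kappa/(2\ell)$ and $\int_0^t\sigma\le\ell(t)\sigma(t)$. As long as $a\le\sigma$, we have $d(t)\le(1+\ell)\sigma$. So $\gamma$ continues and stays in $B_{\delta_2/2}$, and \eqref{e:ax1} gives the bound on the tilt. At a first point where $a=\sigma$ we would have $a'/a\ge\kappa/(2\ell)$. For small $\delta$ this contradicts Theorem \ref{t:pitch}.

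Now fix $t_1\leq T$. Apply Lemma \ref{l:strip} on $[0,t_1]$ with $\sigma=\sigma(t_1)$, and put $s_1=\ell(t_1)/5$. The lemma gives $|\alpha(s+it)|\le a(t)e^{|s|/2}$. Integrate $dP=\frac12\alpha e^{-\zeta}d\zeta$ along the path with vertices $0$, $s_1$, $s_1+it_1$, $it_1$. We get
\[
|P(\gamma(t_1))-P(\gamma(0))|\le a(0)+a(t_1)+e^{-s_1/2}\int_0^{t_1}a(t)\,dt\le C\sigma(t_1).
\]
The path through $-s_1$ gives the same bound for $Q$. Since $W=Q+\bar P$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curv}]
By Lemma \ref{l:pick}(1), after a rotation there is an axis in normal position with $|\gamma(0)|+a(0)<\sigma_0=C_1r_0$. Choose $\kappa>\pi$ with $\kappa(1-\epsilon)\le\pi(1-\epsilon/2)$. Proposition \ref{p:count} and Lemma \ref{l:patch}, with $c=0$, give two multi-valued graphs over $\{C\sigma(\theta)\le\rho\le r_1/2,\ |\theta|\le T\}$ with
\[
|\nabla u|\le C\big((\sigma(\theta)/\rho)^{19/20}+\rho^{2/5}\big).
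\]
They are disjoint, since $|g|>1$ on one and $|g|<1$ on the other. For $M\ge C_1$ and $\Omega$ large, their gradients are at most $\epsilon$ where $M\sigma(\theta)\le\rho\le1/\Omega$.

It remains to see that this region contains $\cS$. Put $L=\log(1/r_0)$ and $\lambda=\log(1/\rho)$. On $\cS$ we have $L-\lambda\ge\log\Omega$. So for $\Omega$ large,
\begin{align*}
(L-\log C_1)^2-(\lambda+\log M)^2&\ge(L-\lambda-\log C_1M)(L+\lambda)\\
&\ge(1-\epsilon/2)(L^2-\lambda^2)\ \ge\ \kappa|\theta| .
\end{align*}
This says that $\sigma(\theta)\le\rho/M$. In particular $|\theta|\le T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:area}]
We may assume that $|A|(0)=e^L$ with $L$ large. Apply Theorem \ref{t:curv} with $r_0=e^{-L}$. Over $D_{1/L}\setminus D_{1/L^4}$, each of the two graphs has $N=(1-\epsilon-o(1))L^2/\pi^2$ sheets. By construction $|u|\le L^{-4}$ at $(L^{-4},0)$, so the gradient bound gives $|u|\le2\epsilon/L$ on these sheets. They therefore lie in $B_{(1+2\epsilon)/L}$. By the monotonicity formula,
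\[
\Area(\Sigma)\ge\frac{2\pi N(1-L^{-6})}{(1+2\epsilon)^2}\ge\Big(\frac2\pi-C\epsilon\Big)L^2 .
\]

For the total curvature, apply Lemma \ref{l:strip} on $[-T,T]$ with $\sigma=\delta$, where $T=(1-o(1))L^2/\kappa$ comes from Proposition \ref{p:count}. By \eqref{e:metric}, $|A|^2$ times the area element is $2\cosh^{-2}s\,ds\,dt$. Since $X$ is injective,
\[
\int_\Sigma|A|^2\ge8T\tanh\big(\tfrac15\log(1/\delta)\big)\ge(8/\pi-\epsilon)L^2
\]
if $\kappa$ is close to $\pi$ and $\delta$ is small. As $\epsilon$ is arbitrary, the corollary follows.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We first show that the sheets account for all nearby points of $\Sigma$ away from the axis.

\begin{Lem}\label{l:geod}
There is $\Lambda_2$ such that the following holds. Let $\gamma$ be in normal position, and let $x\in\Sigma$ satisfy $a(0)+\dist_\Sigma(x,\gamma(0))\le d$, with $d$ small. Let $\gamma(t)$ be a point of $\gamma$ intrinsically closest to $x$, at distance $\lambda$. Then $|\gamma(t)-\gamma(0)|\le2d$, and as $d\to0$
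\[
|W(\gamma(t))-W(\gamma(0))|+|a(t)-a(0)|=o(d).
\]
If $\lambda\ge\Lambda_2a(t)$, then $x$ lies on a sheet of $\gamma(t)$, at radius at least $\lambda/2$ and within $1$ of the central angle.
\end{Lem}

\begin{proof}
The first claims follow from $\lambda\le d$ and \eqref{e:ax2}. In particular $\gamma(t)$ is not an endpoint of $\gamma$, so the minimizing geodesic to $x$ leaves $\gamma$ orthogonally. It therefore stays close to a ruling of $\cH_{\gamma(t)}$ up to length $\Lambda_2a(t)$, where it is on a sheet and is moving almost radially.

As long as it stays on the sheet and moves outward with speed at least $1/2$, Proposition \ref{p:asym}(1) bounds its further total curvature in $\RR^3$ by
\[
C\int_{\Lambda_2a(t)/2}^d\omega(\rho)\,\frac{d\rho}\rho .
\]
This is less than $1/100$ for $\Lambda_2$ large and $d$ small. So the geodesic remains almost radial all the way to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
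We choose $K$ large, depending on $\epsilon$, and then $\Omega$ much larger. Fix $\theta\in[-\pi N,\pi N]$ and an interval $J\subset[-\pi N,\pi N]$ of length $2\pi$ containing it. Apply Lemma \ref{l:pick} to the curve in $\Sigma_g$ over $\{r_0\}\times J$. This gives a blow up point of scale at most $Cr_0$, within intrinsic distance $Cr_0$ of that curve. Let $\gamma$ be its axis, let $e$ be the vertical direction for its normal position, and let $\mathcal L$ be the line through $\gamma(0)$ parallel to $e$.

The points of $\Sigma_g$ over $\{Kr_0\}\times J$ satisfy the hypothesis of Lemma \ref{l:geod} with $d=10Kr_0$. For $\Omega$ large, the error $o(d)$ there is at most $r_0$. So any such point at distance at least $Kr_0/4$ from $\mathcal L$ lies on a sheet of some $\gamma(t)$, with $a(t)\le Cr_0$ and at radius at least $Kr_0/10$. By Proposition \ref{p:asym}(1) and \eqref{e:ax1}, between the radii $Kr_0/10$ and $2/\Omega$ the normal of that sheet is within an angle $\eta$ of $\pm e$. Here $\eta\to0$ as $K$ and then $\Omega$ tend to infinity.

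At least one of these points is that far from $\mathcal L$, since they project onto a circle of radius $Kr_0$. Hence $e$ makes an angle at most $\arctan\tau+\eta<28^\circ$ with the original vertical line. In the original coordinates, consider the convex set
\[
V=\{(\rho\cos\theta,\rho\sin\theta,x_3)\,|\,\rho\ge Kr_0,\ |x_3|\le\rho\}.
\]
Since $\sin17^\circ>1/4$, each $x\in V$ is at distance at least $|x|/4$ from $\mathcal L$, and also from the parallel lines through the points $\gamma(t)$ above. In particular, the point of $\Sigma_g$ over $(Kr_0,\theta)$ lies on a sheet of some $\gamma(t)$.

Starting from this point, lift the ray of angle $\theta$ to the sheet. For small $\eta$ the slope of the sheet is at most $\tau+\epsilon\le1$, so the lift stays in $V$. Since $V$ is convex, the angle about the line through $\gamma(t)$ varies by at most $\pi$ on $V$. The lift therefore stays on the sheet until $\rho=1/\Omega$. The projection is a local diffeomorphism along each lifted ray, so the lifts depend smoothly on $\theta$, and they agree with $\Sigma_g$ where it is defined. This proves (1).

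For (2), take the point $\gamma(t)$ obtained from $\theta=0$. It has $|\gamma(t)|+a(t)\le CKr_0$. Put it in normal position, which takes a small further rotation, and run the proof of Theorem \ref{t:curv} with $C_1=CK$. One of the two resulting graphs contains the central turns of the sheet used above, for radii between $\Omega r_0$ and $1/\Omega$. Since $\Omega^3r_0<1$, it overlaps $\Sigma_d$.
\end{proof}

\section{Proof of Theorem \ref{t:shape}}

\begin{proof}[Proof of Theorem \ref{t:shape}]
Put the axis in normal position, let $a=a(0)$, and use the positive sheet of $\gamma(0)$. Since $|\gamma(0)|\le3a$, moving the center to $0$ does not affect the claims. By Proposition \ref{p:limit} and compactness, for small $a$
\begin{gather}
C^{-1}a\le|\alpha|\le Ca,\quad|\alpha'|\le Ca/\ell\qquad\text{for }|s|\le\ell/7,\ |t|\le\ell,\label{e:u1}\\
w+\ell\rho|\nabla w|\le Ca\qquad\text{on the sheet for }a^{9/10}\le\rho\le2a^{1/4}.\label{e:u2}
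\end{gather}

(1) We improve \eqref{e:crude}. For $|Q|\le2a^{9/10}$ we have $|m|+\mu\le Ca$. This follows from \eqref{e:crude} when $\rho\le\Lambda_1a$. Otherwise it follows from \eqref{e:fine}, \eqref{e:Wasym} and \eqref{e:u1}, since $\alpha$ is comparable to $m$.

For $2a^{9/10}\le|Q|\le a^{1/4}$, Proposition \ref{p:asym}(1) and \eqref{e:crude} give $\rho|\Hess u|\,|\Delta P|\le Ca^{21/20}$. So \eqref{e:jumps} and \eqref{e:u2} give $\mu\le Ca/\ell$. Integrating, $|m|\le Ca$ on this range too. Beyond it, \eqref{e:crude} gives
\[
\int_{a^{1/4}}^{r_1/2}\mu(r)\,r^{-2}\,dr\le C\sqrt a\le C(a/\rho+\rho).
\]
Lemma \ref{l:cauchy}, applied as in the proof of Proposition \ref{p:asym}(1), now gives $|\nabla u-v|\le C(a/\rho+\rho)$ for $\rho\le a^{1/3}$. For $\rho\ge a^{1/3}$ this already holds, since $\omega\le2\rho$ there. The Cauchy estimate for $F'$ gives the bound on $|A|$.

(2) If the claim fails, then it fails along a sequence with $a\to0$, $\rho/a\to\infty$ and $\ell^{-1}\log(\rho/a)\to x\in[0,1-\epsilon]$. Along a subsequence, $w/(2\pi a)\to\psi(x)$. This follows from Proposition \ref{p:limit}(2) if $x>0$, and from \eqref{e:walpha} if $x=0$.

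Put $\xi=\pi x/2$. The Poisson formula on the half-plane writes $\psi(x)$ as the average of $\cos\xi/(1-k\sin\xi)$ against a probability measure on $k\in[-1,1]$ that is independent of $x$. Since $\psi$ is even, $\psi(x)$ is also the average of $\cos\xi/(1-k^2\sin^2\xi)$. Hence $\cos\xi\le\psi(x)\le1/\cos\xi$, which is a contradiction.

(3) By \eqref{e:u1}, $|\alpha|/a=1+O(\eta)$ for $|\zeta|\le\eta\ell$. By \eqref{e:metric}, the injective map $X$ is then $(1+O(\eta))$-bi-Lipschitz there, for the metric of the helicoid of pitch $a$. Its image contains $\cB_{\eta\ell a/2}(\gamma(0))$.
\end{proof}

\part{The examples}\label{p:4}

In this part we prove Theorem \ref{t:ex}. We prescribe the complex pitch so that it grows at almost the rate allowed by Theorem \ref{t:pitch}, in both directions along the axis.

\section{The construction}

Fix a small $\epsilon>0$ and $\kappa\in(\pi/(1+\epsilon),\pi)$, and put $c=\cos(\kappa/2)>0$. Then choose $\eta>0$ much smaller than $c$ and $\epsilon$, and then $\ell_0$ large. Below, $C$ and $O(\eta)$ involve absolute constants, while $C'$ may depend on these choices but not on $T$. For large $T$, set $\ell(t)=\sqrt{\kappa(T-|t|)}$ and
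\begin{gather*}
\cD=\{\zeta=s+it\,|\,\ell(t)\ge\ell_0,\ |s|\le\ell(t)\},\\
\lambda_\pm=\sqrt{\kappa(T\pm i\zeta)},\qquad\alpha=e^{-\lambda_+}+e^{-\lambda_-}.
\end{gather*}
On $\cD$ we have $\Re\lambda_\pm\ge\ell(t)$ and $|\Im\lambda_\pm|=\kappa|s|/(2\Re\lambda_\pm)\le\kappa/2$. The smaller of the two real parts is at most $\ell(t)+1$. Since $|\lambda_\pm'|\le\kappa/(2\ell_0)$, it follows that
\begin{equation}\label{e:exa}
\Re\alpha\ge c|\alpha|,\qquad\tfrac c3e^{-\ell(t)}\le|\alpha|\le2e^{-\ell(t)},\qquad|\alpha'|\le\eta|\alpha| .
\end{equation}
Define a minimal immersion of $\cD$, taking $0$ to $0$, by \eqref{e:W} with $g=e^\zeta$ and $dZ=\alpha\,d\zeta$. Put $R=e^{-\ell_0}$.

\begin{Lem}\label{l:emb}
The image of $\partial\cD$ is outside $B_{2R}$, and the part of the surface with $|W|\le2R$ is embedded.
\end{Lem}

\begin{proof}
By \eqref{e:W},
\[
\partial_sW=\tfrac12e^{it}(\alpha e^s+\bar\alpha e^{-s}),\qquad\partial_tW=\tfrac i2e^{it}(\alpha e^s-\bar\alpha e^{-s}).
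\]
Since $\alpha(-\bar\zeta)=\overline{\alpha(\zeta)}$, the segment $s=0$ maps injectively to the $x_3$-axis, and $s\mapsto-s$ corresponds to rotation by $\pi$ about that axis.

Let $s>0$. By \eqref{e:exa}, $|\Im\alpha|\le\eta s|\alpha|$. This gives the first two of the following formulas, and integrating the first from $s=0$ gives the third:
\[
\frac{\partial_sW}{\alpha e^{it}\cosh s}=1+O(\eta),\quad\frac{\partial_tW}{i\alpha e^{it}\sinh s}=1+O(\eta),\quad\frac W{\alpha e^{it}\sinh s}=1+O(\eta).
\]
In particular, $|W|\ge c/10>2R$ on the sides $|s|=\ell(t)$ of $\cD$. Also
\[
x_3=\frac2\kappa\Re\big((1+\lambda_+)e^{-\lambda_+}-(1+\lambda_-)e^{-\lambda_-}\big).
\]
So on the ends $\ell(t)=\ell_0$ we have $|x_3|\ge c\,\ell_0e^{-\ell_0}/10>2R$.

Now fix $0<\rho\le2R$. Since $\partial_s\log|W|=(1+O(\eta))\coth s$ and $\partial_t\log|W|=O(\eta)$, the set $\{s>0,\ |W|=\rho\}$ is a single curve $s=s(t)$, with $s'=O(\eta)$. Along it
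\[
dx_3/dt=\Re\alpha+s'\,\Im\alpha\ge(c-O(\eta))|\alpha|>0 .
\]
So this curve has at most one point at each height. The corresponding curve with $s<0$ has the antipodal point at that height. Hence the immersion is injective over each cylinder $\{|W|=\rho\}$.
\end{proof}

Let $\Sigma$ be the component through $0$ of the part of the surface in $B_R$. By Lemma \ref{l:emb} and the convex hull property, it is an embedded disk with boundary in $\partial B_R$. Given a large ratio $R/r_0$, choose $T$ so that $\alpha(0)=2e^{-\sqrt{\kappa T}}=r_0/20$. Then $|A|(0)\ge1/r_0$.

As $T\to\infty$, $\alpha(\ell(0)z)/\alpha(0)\to\cos(\kappa z/2)$. So $\Sigma/r_0$ converges to the helicoid of pitch $1/20$. This also shows that the lower bound in Theorem \ref{t:shape}(2) is attained in the limit $\kappa\to\pi$.

\section{Proof of Theorem \ref{t:ex}}

\begin{proof}[Proof of Theorem \ref{t:ex}]
It suffices to prove the bounds with $C\epsilon$ in place of $\epsilon$. For $\Omega r_0\le\varrho\le2R$, put
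\[
E_\varrho=\{s>0,\ |W|\le\varrho,\ |\alpha|\le2\varrho\}.
\]
We claim that, for $\Omega$ large,
\begin{equation}\label{e:exarea}
\Area(E_\varrho)\le(1+C\epsilon)\,\pi\,\cN(\varrho)\,\varrho^2 .
\end{equation}
By \eqref{e:exa}, $e^{-\ell(t)}\le6\varrho/c$ on $E_\varrho$. Hence $|t|\le T_\varrho$ there, where
\[
\kappa T_\varrho=\kappa T-\log^2\frac c{6\varrho}\le\Big(\log\frac\varrho{r_0}+C'\Big)\Big(\log\frac R{r_0}+\log\frac R\varrho+C'\Big)\le(1+\epsilon)\pi^2\cN(\varrho).
\]
Fix such a $t$, and let $S$ be the value of $s$ at which $|W|=\varrho$. For $s\le S$ we have $|\alpha(s+it)|\le|\alpha(S+it)|e^{\eta(S-s)}$. Therefore
\begin{align}
\int_0^S|\alpha|^2\cosh^2s\,ds&\le|\alpha(S+it)|^2\big(\tfrac12(1+O(\eta))\sinh^2S+Ce^S\big)\notag\\
&\le\tfrac12(1+O(\eta))\varrho^2+C'\varrho\,e^{-\ell(t)} .\label{e:slice}
\end{align}
The integral of the last term over $|t|\le T_\varrho$ is at most $C'\varrho^2\log(1/\varrho)$. This is at most $\epsilon\,\cN(\varrho)\varrho^2$ for $\Omega$ large, and \eqref{e:exarea} follows.

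(1) Since $|\alpha|\le2R$ on $\cD$, the disk $\Sigma$ is covered by the axis, $E_R$, and the image of $E_R$ under the symmetry. The area bound follows from \eqref{e:exarea}. By \eqref{e:metric},
\[
\int_\Sigma|A|^2\le8T\le(1+C\epsilon)\,8L^2/\pi .
\]

(2) Let $\Gamma$ be such a graph; we may assume that $N>1$. Apply Lemma \ref{l:pick}(2) in the image of $\cD$. Each point of the inner boundary of $\Gamma$ is within intrinsic distance $30\rho$ of a point where $|A|\ge1/(1000\rho)$. At such a point $|\alpha|\cosh^2s\le C\rho$, so $|W|+|\alpha|\le C\rho$. Both $|W|$ and $|\alpha|$ are $1$-Lipschitz on the surface. Hence, for $M$ large, both are at most $\varrho=(1+\epsilon)M\rho$ on $\Gamma$.

If $\Gamma$ does not meet $\{s=0\}$, then up to the symmetry it lies in $E_\varrho$. So
\[
N\pi(M^2-1)\rho^2\le\Area(\Gamma)\le(1+C\epsilon)\,\pi\,\cN(\varrho)\,\varrho^2 .
\]
For $\Omega$ much larger than $M$ we have $\cN(\varrho)\le(1+\epsilon)\cN(\rho)$, and the claim follows.

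If $\Gamma$ meets $\{s=0\}$, then all its normals are within $2/M$ of a horizontal vector. So $t=\arg g$ varies by at most $1$ on $\Gamma$. By \eqref{e:slice}, $\Area(\Gamma)\le C'\varrho^2$. Thus $N\le C'\le\cN(\rho)$.
\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{The Cauchy formula on an annulus with a slit}

Let $Z$ be holomorphic, with $|Z'|\le1$, on the part of the universal cover of the punctured plane where $r_2\le|\xi|\le r_3$ and $|\arg\xi-\arg Q|\le3\pi$. Put $m(\xi)=(Z(e^{2\pi i}\xi)-Z(\xi))/(2\pi i)$, and suppose that $|\xi\,m'(\xi)|\le\mu(|\xi|)$.

\begin{Lem}\label{l:cauchy}
If $\rho=|Q|$ satisfies $2r_2\le\rho\le r_3/2$, then
\[
\Big|Z'(Q)-\frac{m(Q)}Q-\frac1{2\pi i}\int_{|\xi|=r_3}\frac{Z'(\xi)\,d\xi}{\xi-Q}\Big|\le C\Big(\frac{r_2^2}{\rho^2}+\frac{\mu(\rho)}\rho+\int_{r_2}^{r_3}\frac{\mu(r)\,dr}{\max\{r,\rho\}^2}\Big).
\]
Here $C$ is absolute, and the integral on the left is over the arc $|\arg\xi-\arg Q|\le\pi$.
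\end{Lem}

\begin{proof}
Apply the Cauchy formula to $Z'$ on $\{|\arg\xi-\arg Q|\le\pi\}$. Let $\xi_r$ be the point of modulus $r$ and argument $\arg Q-\pi$. Use the expansion
\[
\frac1{Q-\xi}=\frac1Q+O\Big(\frac{|\xi|}{\rho^2}\Big),
\]
which holds on the inner circle and on the part of the slit where $|\xi|\le\rho$. The inner circle contributes $m(\xi_{r_2})/Q+O(r_2^2/\rho^2)$.

The two sides of the slit together contribute $\int m'(\xi)\,d\xi/(Q-\xi)$, taken from $\xi_{r_2}$ to $\xi_{r_3}$. The part of this with $|\xi|\le\rho$ equals $(m(\xi_\rho)-m(\xi_{r_2}))/Q$, up to an error $C\rho^{-2}\int_{r_2}^\rho\mu$. The remaining part is at most $\int_\rho^{r_3}\mu(r)r^{-2}dr$, since $|Q-\xi_r|=\rho+r$. Finally, $|m(\xi_\rho)-m(Q)|\le\pi\mu(\rho)$.
\end{proof}

\end{document}
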